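# Vector Network Coding Outperforms Scalar Linear Network Coding: A Proof by Counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Etzion and Wachter-Zeh proved that a multicast network with $h$ messages can have a vector solution of dimension $t$ over $\mathbb F_q$ while its scalar linear solutions need a far larger alphabet. Their gap is $q^{(h-2)t^2/h+o(t)}$ for even $h\ge4$ and $q^{(h-3)t^2/(h-1)+o(t)}$ for odd $h\ge5$. This paper proves their theorem by two applications of the pigeonhole principle. The vector solution gives the middle nodes of a generalized combination network distinct matrices, chosen arbitrarily. No rank-metric codes, subspace codes, or probabilistic tools are needed. One argument covers every $h\ge3$ and yields a gap of $q^{ct^2+O(1)}$ for each $0<c\le (h-2)/(h-1)$, a range that contains both original exponents. A variant keeps the in-degree of every receiver below $7h$.

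## I. Introduction

Coding at the inner nodes of a network can deliver more information than routing [1], and for multicast networks linear coding over a large enough field suffices [8]. The size of the alphabet determines the cost of the arithmetic, so one would like it to be small. In a *scalar linear solution* the packets are field elements. In a *vector solution* they are vectors in $\mathbb F_q^t$, and the coefficients are matrices [3]. If $q_s$ is the least size of a field over which a scalar linear solution exists, then the *gap* achieved by such a vector solution is $q_s-q^t$.

Sun *et al.* [11] found a multicast network with a positive gap. Etzion and Wachter-Zeh [5] then showed that the gap can be exponential in $t^2$. For every prime power $q$, their main result gives networks with $h$ messages and gap

$$
q^{(h-2)t^2/h+o(t)}\quad(h\ge4\text{ even}),\qquad
q^{(h-3)t^2/(h-1)+o(t)}\quad(h\ge5\text{ odd}).
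\tag{1}
$$

The proof rests on the existence of maximum rank distance codes and on estimates for Gaussian coefficients. The networks depend on the parity of $h$, and three messages are handled by a separate example with $q=t=2$.

The networks introduced in [5] are the generalized combination networks. Etzion and Zhang [6] described their linear solutions as covering Grassmannian codes, which were studied further in [4], [10]. Liu *et al.* [9] obtained a second route to large gaps, using the Lovász local lemma and the enumeration of matrices by rank. Cai *et al.* [2] obtained a gap for two messages from $q$-Kneser graphs, and Zhou and Fu [12] recently considered the analogous gap for network MDS codes.

The main result of this paper is a proof of (1) that needs none of these tools. In [5] each receiver is attached to two middle nodes, so the coding matrices must be pairwise far apart, and a code has to be constructed. We attach each receiver to so many middle nodes that their matrices cannot all fit into a subspace of small dimension. Any distinct matrices will then do. The same allowance helps a scalar solution too, but by too small a factor to close the gap. The complete proof consists of Lemmas 1 and 2, Theorems 1 and 2, and Corollary 1, and it quotes no outside result.

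Several ingredients have precedents.

- The rank criterion of Lemma 1 is that of [5], [6], and the case of Lemma 2 with $h=\alpha=3$ is in [5, Sec. VIII].
- The nearest relative of Theorem 1 is the remark in [4, Sec. 2] that the whole Grassmannian is a subspace packing when the permitted multiplicity is large. To our knowledge, this remark has not been used to obtain a gap.
- Section IV borrows from [2] the device of defining the receivers by the intended vector solution. Reading a scalar solution as a coloring goes back to [7].

What is offered as new is the proof. The improved exponent is already implicit in [9]. For receivers attached to $\alpha$ middle nodes, the bound of [9, Sec. III-A] together with Lemma 2 gives the coefficient $\frac{\alpha-2}{\alpha-1}\cdot\frac{h-2}{h-1}$ of $t^2$, which tends to ours as $\alpha$ grows. Our networks belong to the family defined in [5], but they are larger than the members used there, and we do not reprove the statements about those particular members.

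Section II fixes the notation and the networks. Section III gives the scalar and vector solutions and derives (1). Section IV reduces the in-degree of the receivers, and Section V closes with open problems.

## II. Preliminaries

### A. Finite Fields

Throughout, $q$ and $Q$ are prime powers, and $t\ge1$ and $h\ge3$ are integers. A *line* is a one-dimensional subspace. The space $\mathbb F_Q^h$ is the union of its lines, and their number is

$$
P(Q)\triangleq 1+Q+\dots+Q^{h-1}<2Q^{h-1}.
\tag{2}
$$

The *span* of a collection of matrices is the space spanned by all their rows.

### B. Network Coding

A multicast network is a finite directed acyclic multigraph with a source, which holds $h$ messages, and with receivers, each of which must recover all of them. In a linear network code of dimension $t$ over $\mathbb F_q$, the messages are vectors in $\mathbb F_q^t$, and we stack them into a column $\mathbf x\in\mathbb F_q^{ht}$. Each link carries one vector in $\mathbb F_q^t$. This vector is an $\mathbb F_q$-linear function of $\mathbf x$ if the link leaves the source, and otherwise of the packets entering the node that it leaves.

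Every packet therefore has the form $\mathbf A\mathbf x$, where $\mathbf A\in\mathbb F_q^{t\times ht}$ is the *coding matrix* of the link. A receiver can recover $\mathbf x$ exactly when the coding matrices of its incoming links span $\mathbb F_q^{ht}$. If this holds for every receiver, the code is a *vector solution*. A *scalar linear solution* is the case $t=1$.

### C. The Networks

All our networks have three layers. The source has one link to each of $r$ middle nodes. Each receiver is *attached* to some set of middle nodes and has one link from each of them. It also has $h-2$ direct links from the source.

Let $2\le\alpha\le r$. If there is one receiver for every set of $\alpha$ middle nodes, we call the network $\mathcal N(h,r,\alpha)$. In the notation of [5], this is the generalized combination network $(h-2,1)\text{-}\mathcal N_{h,r,\alpha+h-2}$.

**Lemma 1.** *A three-layer network as above has a solution of dimension $t$ over $\mathbb F_q$ if and only if its middle nodes can be assigned matrices from $\mathbb F_q^{t\times ht}$ so that, for each receiver, the matrices of the attached nodes span a space of dimension at least $2t$.*

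*Proof.* Given a solution, assign to each middle node the coding matrix of its incoming link. The rows on its outgoing links lie in the span of that matrix. A receiver needs dimension $ht$, and its direct links supply at most $(h-2)t$ rows. Its middle nodes must therefore supply dimension at least $2t$.

Conversely, send $\mathbf A\mathbf x$ to the node that is assigned $\mathbf A$, and let the node forward it. At each receiver, at most $(h-2)t$ further rows are needed to span $\mathbb F_q^{ht}$. Send these on the direct links. ∎

## III. Scalar and Vector Solutions for the $\mathcal N(h,r,\alpha)$ Network

### A. Scalar Linear Solution

**Lemma 2.** *The network $\mathcal N(h,r,\alpha)$ has a scalar linear solution over $\mathbb F_Q$ if and only if $r\le(\alpha-1)P(Q)$.*

*Proof.* By Lemma 1 with $t=1$, a solution exists exactly when there is a list of $r$ vectors in $\mathbb F_Q^h$ with at most $\alpha-1$ entries on each line. The $P(Q)$ lines cover the space, so such a list has $r\le(\alpha-1)P(Q)$. Conversely, if this inequality holds, choose a nonzero vector on each line and use each chosen vector at most $\alpha-1$ times. ∎

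### B. Vector Solution

**Construction 1.** Let $\alpha=q^{t(2t-1)}+1$ and $\alpha\le r\le q^{ht^2}$. Assign any $r$ distinct matrices from $\mathbb F_q^{t\times ht}$ to the middle nodes of $\mathcal N(h,r,\alpha)$.

**Theorem 1.** *Construction 1 gives a vector solution of dimension $t$ over $\mathbb F_q$.*

*Proof.* A space of dimension less than $2t$ has at most $q^{2t-1}$ vectors. Hence at most $(q^{2t-1})^t=\alpha-1$ matrices have all their $t$ rows in it. Any $\alpha$ distinct matrices thus span a space of dimension at least $2t$, and Lemma 1 applies. ∎

### C. Comparison of the Solutions

**Theorem 2.** *Let $m$ be an integer with*

$$
1\le m\le\frac{(h-2)t^2+t-1}{h-1}.
$$

*There is a generalized combination network with $h$ messages that has a vector solution of dimension $t$ over $\mathbb F_q$ and satisfies $q_s=q^m$.*

*Proof.* Take $\mathcal N(h,r,\alpha)$ with $\alpha=q^{t(2t-1)}+1$ and $r=(\alpha-1)P(q^m)$. By (2),

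$$
\alpha\le r<q^{2t^2-t}\cdot q^{(h-1)m+1}\le q^{ht^2},
$$

so Theorem 1 gives the vector solution. By Lemma 2, a scalar linear solution over $\mathbb F_Q$ exists if and only if $P(Q)\ge P(q^m)$, that is, if and only if $Q\ge q^m$. ∎

**Corollary 1.** *Fix $q$, $h\ge3$, and $0<c\le\frac{h-2}{h-1}$. As $t\to\infty$, there are multicast networks with $h$ messages and gap $q^{ct^2+O(1)}$. In particular, (1) holds.*

*Proof.* Apply Theorem 2 with $m=\lfloor ct^2\rfloor$. For large $t$ we have $m>t$, so the gap $q^m-q^t$ lies between $q^m/2$ and $q^m$. For (1), take $c=\frac{h-2}{h}$ when $h$ is even and $c=\frac{h-3}{h-1}$ when $h$ is odd. ∎

The same estimate holds if $q^t$ is replaced by the least alphabet size of any vector solution, since that size is at most $q^t$. A vector solution is also a scalar, possibly nonlinear, solution over the alphabet $\mathbb F_q^t$. So the corollary gives the same gap between scalar linear and scalar nonlinear coding, as in [5].

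### D. Finite Parameters

Nothing is lost relative to [5] when $t$ is small. Take $r=q^{ht^2}$ in Construction 1. By Lemma 2, $q_s$ is the least prime power with $P(q_s)\ge q^{(h-2)t^2+t}$. By (2),

$$
q_s>q^{\,t^2-(t^2-t+1)/(h-1)}.
\tag{3}
$$

For $t\ge2$ the exponent is at least $t$, so the gap is positive for every $q$ and every $h\ge3$. This includes the three-message result of [5]. For example, $h=3$ and $q=t=2$ give $q_s=8$ against $q^t=4$, because $P(7)=57<64\le73=P(8)$.

Now let $h\ge4$ and $t\ge2$, and put $\ell=\lfloor h/2\rfloor$ and $X=q^{t^2-(t^2-t)/\ell}$. The networks that achieve (1) in [5, Sec. VII] have $X^{\ell(h-\ell)}$ middle nodes. They have a scalar linear solution over $\mathbb F_Q$ whenever $\mathbb F_Q^h$ has that many subspaces of dimension $\ell$. There are at least $Q^{\ell(h-\ell)}$ such subspaces, so any $Q\ge X$ suffices. On the other hand,

$$
\frac{t^2-t+1}{t^2-t}\le\frac32\le\frac{h-1}{\ell},
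$$

so (3) gives $q_s>X$. Our network therefore needs a field at least as large as those networks do, for each $q$, each $t\ge2$, and each $h\ge4$.

## IV. Receivers with Few Incoming Links

The in-degree of the receivers in Section III grows quickly with $t$. This section, which is not needed for (1), shows that a similar count works with in-degree linear in $h$.

**Construction 2.** Take one middle node for each of the $q^{ht^2}$ matrices in $\mathbb F_q^{t\times ht}$. Attach a receiver to every set of at most $6h$ matrices whose span has dimension at least $2t$.

Counting the direct links, each receiver has at most $7h-2$ incoming links. There are at most $q^{6h^2t^2}$ receivers.

**Theorem 3.** *The network of Construction 2 has a vector solution of dimension $t$ over $\mathbb F_q$, and*

$$
q_s>q^{(h-7/3)t^2/(h-1)}\ge q^{(h-2)t^2/h}.
$$

*Proof.* Assigning to each middle node its own matrix gives the vector solution, by Lemma 1.

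Suppose there is a scalar linear solution over $\mathbb F_Q$, and assign vectors of $\mathbb F_Q^h$ to the middle nodes as in Lemma 1. Fix a line, and let $S$ be the set of matrices whose nodes are assigned vectors on this line. No receiver is attached only to nodes of $S$. Hence stacking any sequence of $6h$ members of $S$, with repetitions allowed, gives a $6ht\times ht$ matrix of rank at most $2t-1$.

Every such matrix is the product of a $6ht\times(2t-1)$ matrix and a $(2t-1)\times ht$ matrix. Counting the pairs of factors gives $|S|^{6h}\le q^{7ht(2t-1)}$, and so

$$
|S|\le q^{7t^2/3-7t/6}\le q^{7t^2/3-1}.
$$

The sets $S$ belonging to the $P(Q)$ lines cover all the matrices. By (2),

$$
q^{ht^2}\le P(Q)\,q^{7t^2/3-1}<Q^{h-1}q^{7t^2/3},
$$

which is the first inequality. The second follows from $h(h-\tfrac73)-(h-1)(h-2)=\tfrac23(h-3)\ge0$. ∎

## V. Conclusions and Problems for Future Research

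The gap theorem of [5] follows from two counts: the lines of $\mathbb F_Q^h$, and the matrices whose rows lie in a given subspace of dimension $2t-1$. These counts treat all $h\ge3$ alike and determine $q_s$ exactly for the networks of Section III. They leave the following questions.

1. Can a multicast network with $h$ messages have gap $q^{ct^2+o(t^2)}$ with $c>(h-2)/(h-1)$? Problem 7 in [5, Sec. IX] suggested that the exponents in (1) are the largest possible. Corollary 1, like the bound of [9], shows that they are not.

2. Can the coefficient $(h-2)/(h-1)$ itself be reached by three-layer networks whose receivers have in-degree bounded independently of $t$?

3. Our receivers have more than $h$ incoming links. For $h\ge3$, can the gap be exponential in $t^2$ in the minimal networks of [2], where no link can be removed?

## References

[1] R. Ahlswede, N. Cai, S.-Y. R. Li, and R. W. Yeung, "Network information flow," *IEEE Trans. Inform. Theory*, vol. 46, no. 4, pp. 1204–1216, 2000.

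[2] H. Cai, J. Chrisnata, T. Etzion, M. Schwartz, and A. Wachter-Zeh, "Network-coding solutions for minimal combination networks and their sub-networks," *IEEE Trans. Inform. Theory*, vol. 66, no. 11, 2020. arXiv:1901.01058.

[3] J. B. Ebrahimi and C. Fragouli, "Algebraic algorithms for vector network coding," *IEEE Trans. Inform. Theory*, vol. 57, no. 2, pp. 996–1007, 2011.

[4] T. Etzion, S. Kurz, K. Otal, and F. Özbudak, "Subspace packings: constructions and bounds," *Designs, Codes and Cryptography*, vol. 88, 2020. arXiv:1909.06081.

[5] T. Etzion and A. Wachter-Zeh, "Vector network coding based on subspace codes outperforms scalar linear network coding," *IEEE Trans. Inform. Theory*, vol. 64, no. 4, 2018. arXiv:1512.06352.

[6] T. Etzion and H. Zhang, "Grassmannian codes with new distance measures for network coding," *IEEE Trans. Inform. Theory*, vol. 65, no. 7, 2019. arXiv:1801.02329.

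[7] A. R. Lehman and E. Lehman, "Complexity classification of network information flow problems," in *Proc. 15th ACM-SIAM Symp. Discrete Algorithms*, 2004, pp. 142–150.

[8] S.-Y. R. Li, R. W. Yeung, and N. Cai, "Linear network coding," *IEEE Trans. Inform. Theory*, vol. 49, no. 2, pp. 371–381, 2003.

[9] H. Liu, H. Wei, S. Puchinger, A. Wachter-Zeh, and M. Schwartz, "On the gap between scalar and vector solutions of generalized combination networks," *IEEE Trans. Inform. Theory*, vol. 67, no. 8, pp. 5580–5591, 2021. arXiv:2006.04870.

[10] B. Qian, X. Wang, C. Xie, and G. Ge, "Covering Grassmannian codes: bounds and constructions," arXiv:2207.09277, 2022.

[11] Q. T. Sun, X. Yang, K. Long, X. Yin, and Z. Li, "On vector linear solvability of multicast networks," *IEEE Trans. Commun.*, vol. 64, no. 12, pp. 5096–5107, 2016.

[12] Q. Zhou and F.-W. Fu, "On the minimum field size of network MDS codes for generalized combination networks," arXiv:2608.03209, 2026.
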